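# A short proof of the convergence of cuspidal integrals for $\mathrm{SL}(3)/K_\epsilon$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Flensted-Jensen and Kuit that the cuspidal integrals of Schwartz functions on $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(1,2)_e$ and $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(1,2)$ converge absolutely. The proof covers all their assertions on the smoothness, temperedness and decay of the resulting transforms. It rests on three applications of one elementary integral inequality.

## Introduction

This article concerns the integrals that enter the definition of cusp forms, for two symmetric spaces of split rank $2$.

On a reductive Lie group, Harish-Chandra singled out the discrete part of the Schwartz space by the vanishing of integrals over unipotent radicals. An analogue for symmetric spaces was proposed, and tested on hyperbolic spaces, in [2] and [1]. In this setting the integrals need not converge. In split rank $1$, van den Ban and Kuit [4] proved convergence for the $\mathfrak h$-compatible parabolic subgroups, and by [5] this restriction cannot be dropped in general. For $\mathrm{SL}(2,\mathbb R)/\mathrm{SO}(1,1)$ see also [8, Lemma 5.7].

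For the spaces $G/K_\epsilon$ of Oshima and Sekiguchi [9], the integrals in question are
$$\int_{N_P}\phi(gn)\,dn,$$
where $\phi$ is a Schwartz function and $P$ is a $\sigma$-parabolic subgroup. Flensted-Jensen and Kuit [7, Theorem 2.1] proved that they converge for $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(1,2)_e$ and $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(1,2)$, and controlled their behavior at infinity. Their proof, the only one known to us, starts from a classification of the $\sigma$-parabolic subgroups. It treats the maximal ones with four integral inequalities and separate real and complex computations. For the minimal ones it uses known convergence theorems for four rank one spaces.

We prove the same theorem as follows. A point of the symmetric space determines a Hermitian matrix $X$, and a Schwartz function is dominated by a product
$$f(\|X\|)\,f(\|X^{-1}\|)$$
with $f$ decreasing. In each factor we replace the norm by a single matrix entry. Along an orbit of $N_P$, this entry has the form $\alpha+\beta|z|^2$ in one of the coordinates $z$. The integral of $f(\alpha+\beta|z|^2)$ over $z$ is bounded uniformly in $\alpha$, so the coordinates can be integrated out one at a time. The signs of $\alpha$ and $\beta$ play no role, which makes the classification unnecessary. The same inequality replaces the rank one theorems.

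Several ingredients come from [7]: measuring size by the norms of $X$ and $X^{-1}$, discarding matrix entries, and reaching a minimal parabolic subgroup through a maximal one. A logarithmic weight is already shared between two integrations in the proof of [1, Theorem 5.1]. What we add is the product majorant, together with the uniform inequality that it allows us to iterate. No result of [7] is used.

Section 1 contains the structure theory and the majorant. In Section 2 we state and prove the theorem. Section 3 consists of two remarks that are not needed for the proof.

## 1. Structure, parabolic subgroups and Schwartz spaces

### 1.1. Involutions

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, let $k=\dim_{\mathbb R}\mathbb F$, and let $G=\mathrm{SL}(3,\mathbb F)$. Fix $J=\mathrm{diag}(\epsilon_1,\epsilon_2,\epsilon_3)$ with signs $\epsilon_i=\pm1$ that are not all equal. Put
$$\theta(g)=(g^\dagger)^{-1},\qquad \sigma(g)=J\theta(g)J,\qquad K=G^\theta,\qquad H=(G^\sigma)_e .$$
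For every such $J$, the space $G/H$ is isomorphic to $\mathrm{SL}(3,\mathbb R)/\mathrm{SO}(1,2)_e$ or $\mathrm{SL}(3,\mathbb C)/\mathrm{SU}(1,2)$. The Hermitian matrix
$$X(g):=gJg^\dagger$$
depends only on $gH$, and $|\det X(g)|=1$.

Let $A$ be the group of matrices $a=\mathrm{diag}(a_1,a_2,a_3)\in G$ with all $a_i>0$. We write $\langle a\rangle=1+\|\log a\|$. The norm of a matrix $X$ is always the operator norm. The symbol $\lesssim$ denotes an inequality up to a constant factor, which may depend on the exponents $r$ and $s$ but not on the other variables.

### 1.2. $\sigma$-Parabolic subgroups

A parabolic subgroup $P$ is called $\sigma$-parabolic if it is opposite to $\sigma(P)$. In that case we write $L_P=P\cap\sigma(P)=M_PA_P$, where $P=M_PA_PN_P$ is the Langlands decomposition with $\sigma$-stable $M_P$ and $A_P$.

Let $P_0$ be the upper triangular subgroup of $G$, and let $Q$ be the stabilizer of the span of the first two basis vectors. Both are $\sigma$-parabolic, and their Levi subgroups $L_{P_0}$ and $L_Q$ consist of the diagonal and the block diagonal matrices respectively.

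**Lemma 1.1.** *Let $P\ne G$ be $\sigma$-parabolic. After a change of basis, which may change the signs $\epsilon_i$, one of the groups $P$ and $\sigma(P)$ equals $P_0$ or $Q$.*

*Proof.* Let $[v,w]=w^\dagger Jv$. The involution $\sigma$ is characterized by $[\sigma(g)v,gw]=[v,w]$. Hence, if $P$ is the stabilizer of a flag $(V_i)$, then $\sigma(P)$ is the stabilizer of $(V_i^\perp)$. The two groups are opposite exactly when every $V_i$ is nondegenerate. Replacing $P$ by $\sigma(P)$ if necessary, we may assume that the flag contains a plane. Now choose an orthogonal basis adapted to the flag, with $[v,v]=\pm1$ for each basis vector $v$. ∎

### 1.3. Polar decomposition and Schwartz spaces

Let $L$ be one of the groups $G$, $L_P$, $M_P$, and let $H_L=L\cap H$. Choose a Cartan involution of $L$ that commutes with $\sigma$, and let $K_L$ be its fixed point group. Choose a maximal abelian subspace $\mathfrak a_L$ of the common $(-1)$-eigenspace of the two involutions in $\mathfrak l$, and put $A_L=\exp\mathfrak a_L$. Let $W_L$ be the Weyl group of the roots of $\mathfrak a_L$ in $\mathfrak l$, and let $\rho_L$ be half the sum of the positive roots, counted with multiplicity. Put $\omega_L(a)=\sum_{w\in W_L}a^{w\rho_L}$.

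We use the polar decomposition $L=K_LA_LH_L$ and the corresponding integration formula; see [6, Theorem 2.6]. The Jacobian in this formula is a constant multiple of $\prod_{\alpha>0}|\sinh\alpha|^{m_\alpha^+}(\cosh\alpha)^{m_\alpha^-}$, where $m^+_\alpha+m^-_\alpha$ is the multiplicity of $\alpha$. Therefore, for measurable $\psi\ge0$,
$$\int_{L/H_L}\psi(x)\,dx\lesssim\int_{K_L}\int_{A_L}\psi(\kappa a)\,\omega_L(a)^2\,da\,d\kappa. \tag{1.1}$$

**Definition 1.2.** The Schwartz space $\mathcal C(L/H_L)$ consists of the $\phi\in C^\infty(L/H_L)$ for which all seminorms
$$\mu^L_{u,r}(\phi)=\sup_{\kappa\in K_L,\ a\in A_L}\omega_L(a)\langle a\rangle^r\,|u\phi(\kappa a)|\qquad(u\in\mathcal U(\mathfrak l),\ r\ge0)$$
are finite. Here $u$ acts by the left regular representation. We write $\mu_{u,r}$ for $\mu^G_{u,r}$.

The space $C^\infty_{\rm temp}(L/H_L)$ is the intersection of $C^\infty(L/H_L)$ with the strong dual $\mathcal C'(L/H_L)$. It carries the weakest topology that makes both inclusions continuous.

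These are the definitions of [7]; see also [3, Section 17]. As is well known, the spaces and their topologies do not depend on the choices made: any two choices are conjugate under $H_L$, and left translations act continuously on the Schwartz space.

For $P\in\{P_0,Q\}$ we take $K_L=K\cap L$ and $A_L=A\cap L$. Then
$$\omega_G(a)=\sum_{i\ne j}(a_i/a_j)^k,\qquad \omega_{L_Q}(a)=(a_1/a_2)^{k/2}+(a_2/a_1)^{k/2},\qquad\omega_{L_{P_0}}=1 .$$
The function $\omega_{M_P}$ is the restriction of $\omega_{L_P}$ to $A\cap M_P$. This group is $\{a\in A:a_3=1\}$ if $P=Q$, and it is trivial if $P=P_0$.

### 1.4. A majorant for Schwartz functions

For $t\in\mathbb R$, $r\ge0$ and $g\in G$, define
$$\Lambda(t)=\log(e+|t|),\qquad f_r(t)=(1+|t|)^{-k/2}\Lambda(t)^{-r},$$
$$\Psi_r(g)=f_r\big(\|X(g)\|\big)\,f_r\big(\|X(g)^{-1}\|\big).$$
The function $f_r$ is at most $1$, and it decreases in both $|t|$ and $r$. Moreover,
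$$f_{r+s}(t)\le\Lambda(t')^{-r}f_s(t'')\qquad\text{whenever } |t'|,|t''|\le|t|. \tag{1.2}$$
The function $\Psi_r$ is left $K$-invariant and right $H$-invariant.

**Lemma 1.3.**

*(i) For $\phi\in\mathcal C(G/H)$ and $u\in\mathcal U(\mathfrak g)$ we have $|u\phi|\lesssim\mu_{u,2r}(\phi)\,\Psi_r$.*

*(ii) For every compact $\Omega\subset G$ there is a $C>0$ such that $\Psi_r(g'g)\le C\,\Psi_r(g)$ for $g'\in\Omega$ and $g\in G$.*

*Proof.* Let $g\in KaH$ and $X=X(g)$. Then $\|X^{\pm1}\|=\max_ia_i^{\pm2}\ge1$. Hence $(\|X\|\,\|X^{-1}\|)^{k/2}\le\omega_G(a)$ and $\Lambda(\|X^{\pm1}\|)\lesssim\langle a\rangle$. This gives $\omega_G(a)^{-1}\langle a\rangle^{-2r}\lesssim\Psi_r(g)$, and (i) follows.

For (ii), note that $X(g'g)=g'X(g)g'^\dagger$. Thus translation by $g'\in\Omega$ changes each of the two norms by a factor that is bounded above and below. ∎

## 2. Convergence of cuspidal integrals

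### 2.1. Main theorem

For a $\sigma$-parabolic subgroup $P$ and $l\in L_P$, let $\delta_P(l)=|\det_{\mathbb R}\mathrm{Ad}(l)|_{\mathfrak n_P}|^{1/2}$. The Radon transform and the Harish-Chandra transform of a function $\phi$ on $G/H$ are
$$\mathcal R_P\phi(g)=\int_{N_P}\phi(gn)\,dn\quad(g\in G),\qquad \mathcal H_P\phi(l)=\delta_P(l)\,\mathcal R_P\phi(l)\quad(l\in L_P).$$

**Theorem 2.1** (Flensted-Jensen and Kuit). *Let $P$ be a $\sigma$-parabolic subgroup of $G$.*

*(i) If $\phi\in\mathcal C(G/H)$, then the integral $\mathcal R_P\phi(g)$ converges absolutely for all $g\in G$, and $\mathcal R_P\phi\in C^\infty\big(G/(L_P\cap H)N_P\big)$.*

*(ii) The transform $\mathcal H_P$ maps $\mathcal C(G/H)$ continuously into $C^\infty_{\rm temp}(L_P/L_P\cap H)$. In addition:*

- *(a) for $\mathbb F=\mathbb R$, it maps $\mathcal C(G/H)$ continuously into $\mathcal C(L_P/L_P\cap H)$;*
- *(b) for $\mathbb F=\mathbb C$, the map $\phi\mapsto\mathcal H_P\phi|_{M_P}$ is continuous from $\mathcal C(G/H)$ into $\mathcal C(M_P/M_P\cap H)$.*

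To treat (a) and (b) together, we put $S=L_P$ if $\mathbb F=\mathbb R$, and $S=M_P$ if $\mathbb F=\mathbb C$. In Section 2.5 we deduce the theorem from the following bounds for the majorant.

**Proposition 2.2.** *Let $P\in\{P_0,Q\}$ and $r\ge0$. Then*
$$\omega_{L_P}(a)\,\mathcal H_P\Psi_{10}(a)\lesssim\langle a\rangle^2\qquad(a\in A), \tag{2.1}$$
$$\omega_{L_P}(a)\,\mathcal H_P\Psi_{8r+10}(a)\lesssim\langle a\rangle^{-r}\qquad(a\in A\cap S). \tag{2.2}$$

The function $\mathcal H_P\Psi_r$, which a priori takes values in $[0,\infty]$, is left $(K\cap L_P)$-invariant. The substitution $n\mapsto l^{-1}nl$ gives
$$\mathcal H_P\Psi_r(l)=\delta_P(l)^{-1}\int_{N_P}\Psi_r(nl)\,dn. \tag{2.3}$$

### 2.2. The basic estimate

**Lemma 2.3.** *Let $r\ge0$. For all real $\alpha$ and all real $\beta\ne0$,*
$$\int_{\mathbb F}f_{r+2}\big(\alpha+\beta|z|^2\big)\,dz\lesssim|\beta|^{-k/2}\,\Lambda(\alpha)^{-(2-k)r}.$$

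*Proof.* Since $f_{r+2}$ is even and we can rescale $z$, we may assume that $\beta=1$.

If $\mathbb F=\mathbb C$, the integral equals $\pi\int_\alpha^\infty f_{r+2}(t)\,dt$, which is at most $\pi\int_{\mathbb R}f_2(t)\,dt<\infty$.

If $\mathbb F=\mathbb R$, it suffices to integrate over $z\ge0$. Put $q=|\alpha|^{1/2}$ and $t=z-q$. Then
$$|\alpha+z^2|\ge|z^2-q^2|=|t|(z+q)\ge\max(t^2,\,q|t|).$$
The integral is therefore at most $\int_{\mathbb R}f_2(t^2)\,dt<\infty$, which settles the case $q\le1$. Let $q>1$. The range $|t|\le q^{-1/2}$ contributes at most $2q^{-1/2}$. Outside this range, (1.2) bounds the integrand by $\Lambda(q^{1/2})^{-r}f_2(t^2)$. Both contributions are $\lesssim\Lambda(\alpha)^{-r}$. ∎

### 2.3. Proof of Proposition 2.2 for the maximal parabolic subgroup

For $l\in L_Q$ we have $X(l)=\mathrm{diag}(B,c)$, with $B$ a Hermitian $2\times2$ matrix and $c\in\mathbb R$. Define
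$$\tau=|c|^{1/2}\|B\|,\qquad\gamma=1+\big|\log|c|\big| .$$
In what follows, the upper sign in $\gamma^{\pm r}$ refers to $\mathbb F=\mathbb C$ and the lower sign to $\mathbb F=\mathbb R$.

**Lemma 2.4.** *For $r\ge0$ and $l\in L_Q$,*
$$\mathcal H_Q\Psi_{4r+2}(l)\lesssim f_r(\tau)\,\gamma^{\pm r}.$$

*Proof.* Both sides are left $(K\cap L_Q)$-invariant, so we may assume that $B=\mathrm{diag}(b_1,b_2)$ with $|b_1|\ge|b_2|$. Since $|b_1b_2c|=1$,
$$\tau=|b_1/b_2|^{1/2}=|c|^{-1/2}|b_2|^{-1}\ge1,\qquad\delta_Q(l)=|b_1b_2/c^2|^{k/4}=|c|^{-3k/4}.$$
The group $N_Q$ consists of the matrices $n_y=\begin{pmatrix}I&y\\0&1\end{pmatrix}$ with $y\in\mathbb F^2$. The matrix $X=X(n_yl)$ and its inverse are
$$X=\begin{pmatrix}B+c\,yy^\dagger&cy\\ cy^\dagger&c\end{pmatrix},\qquad X^{-1}=\begin{pmatrix}B^{-1}&-B^{-1}y\\-y^\dagger B^{-1}&c^{-1}+y^\dagger B^{-1}y\end{pmatrix}.$$
The norm of a matrix dominates each of its entries. We apply (1.2) to the entries $(3,3)$ and $(1,1)$ of $X$, and to the entries $(2,2)$ and $(3,3)$ of $X^{-1}$. With $s=2r$ this gives
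$$\Psi_{2s+2}(n_yl)\le\Lambda(c)^{-s}\Lambda(1/b_2)^{-s}\,f_{s+2}\big(b_1+c|y_1|^2\big)\,f_2\Big(\frac1c+\frac{|y_1|^2}{b_1}+\frac{|y_2|^2}{b_2}\Big).$$

We now use Lemma 2.3 twice. The integral of the last factor over $y_2$ is $\lesssim|b_2|^{k/2}$, uniformly in $y_1$. The remaining integral over $y_1$ is $\lesssim|c|^{-k/2}\Lambda(b_1)^{-(2-k)s}$. Since $\delta_Q(l)^{-1}|b_2/c|^{k/2}=\tau^{-k/2}$, formula (2.3) yields
$$\mathcal H_Q\Psi_{4r+2}(l)\lesssim\tau^{-k/2}\big(\Lambda(c)\,\Lambda(1/b_2)\,\Lambda(b_1)^{2-k}\big)^{-2r}.$$

It remains to compare logarithms. If $\mathbb F=\mathbb C$, we use that $\tau=|c|^{-1/2}|b_2|^{-1}$ implies $\Lambda(\tau)\lesssim\gamma\,\Lambda(1/b_2)$. If $\mathbb F=\mathbb R$, put $m=\max(|b_1|,|c|)$. The numbers $|b_1|,|b_2|,|c|$ have product $1$, so they all lie in $[m^{-2},m]$. Hence
$$\gamma\,\Lambda(\tau)\lesssim\Lambda(m)^2\le\big(\Lambda(c)\Lambda(b_1)\big)^2.$$
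In both cases the lemma follows. ∎

Now take $l=a\in A$. Then $\tau=\max(a_1/a_2,\,a_2/a_1)$ and $\gamma=1+2|\log a_3|$. Consequently $\omega_{L_Q}(a)\le2\tau^{k/2}$ and $\langle a\rangle\lesssim\gamma\,\Lambda(\tau)$. By Lemma 2.4,
$$\omega_{L_Q}(a)\,\mathcal H_Q\Psi_{4r+2}(a)\lesssim\Lambda(\tau)^{-r}\gamma^{\pm r}.$$
The case $r=0$ implies (2.1). The general case implies (2.2), because $\gamma=1$ on $A\cap M_Q$.

### 2.4. Proof of Proposition 2.2 for the minimal parabolic subgroup

For $z\in\mathbb F$, let $\nu_z\in L_Q$ be the unipotent matrix whose only off-diagonal entry is $z$, in position $(1,2)$. Then $N_{P_0}=\{n_y\nu_z\}$, with Haar measure $dy\,dz$.

Let $a\in A$ and $p=a_1/a_2$. Then $\delta_{P_0}(a)=p^{k/2}\delta_Q(\nu_za)$. By (2.3) and Tonelli's theorem,
$$\mathcal H_{P_0}\Psi_s(a)=p^{-k/2}\int_{\mathbb F}\mathcal H_Q\Psi_s(\nu_za)\,dz. \tag{2.4}$$

For $l=\nu_za$, the number $\gamma=1+2|\log a_3|$ does not depend on $z$. The matrix $|c|^{1/2}B$ has norm $\tau$, and its diagonal entries are $\epsilon_1p+\epsilon_2p^{-1}|z|^2$ and $\epsilon_2p^{-1}$. Lemma 2.4, with $2r+2$ in place of $r$, and (1.2) therefore give
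$$\mathcal H_Q\Psi_{8r+10}(\nu_za)\lesssim\gamma^{\pm(2r+2)}\,\Lambda(1/p)^{-r}\,f_{r+2}\big(\epsilon_1p+\epsilon_2p^{-1}|z|^2\big).$$
We insert this into (2.4) and use Lemma 2.3 for the third time. The powers of $p$ cancel, and we obtain
$$\mathcal H_{P_0}\Psi_{8r+10}(a)\lesssim\gamma^{\pm(2r+2)}\,\Lambda(1/p)^{-r}\,\Lambda(p)^{-(2-k)r}.$$

The case $r=0$ gives (2.1). If $\mathbb F=\mathbb R$, then (2.2) follows because $\langle a\rangle\lesssim\gamma\,\Lambda(p)\Lambda(1/p)$. If $\mathbb F=\mathbb C$, then $A\cap S$ is trivial and (2.2) follows from (2.1). This proves Proposition 2.2. ∎

### 2.5. Proof of Theorem 2.1

If $P=G$, both transforms are the identity and the assertions follow from (1.1). The statement of the theorem is unaffected by a change of basis and by the automorphism $\sigma$. By Lemma 1.1 we may thus assume that $P\in\{P_0,Q\}$. Write $L=L_P$, and let $\phi\in\mathcal C(G/H)$.

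*Convergence and smoothness.* By (2.1) at $a=e$, the function $\Psi_{10}$ is integrable over $N_P$. By Lemma 1.3, for $u\in\mathcal U(\mathfrak g)$ and $g$ in a compact set,
$$|u\phi(gn)|\le C\mu_{u,20}(\phi)\,\Psi_{10}(n)\qquad(n\in N_P).$$
Hence the integral $\mathcal R_P\phi(g)$ converges absolutely and may be differentiated under the integral sign. It follows that $u\mathcal R_P\phi=\mathcal R_P(u\phi)$ and that $\mathcal R_P:\mathcal C(G/H)\to C^\infty(G)$ is continuous.

Since $\sigma(P)$ is opposite to $P$, we have $\delta_P\circ\sigma=\delta_P^{-1}$. So $\delta_P=1$ on $H_L$, and conjugation by $H_L$ preserves $dn$. Therefore $\mathcal R_P\phi$ is right $H_LN_P$-invariant. This proves (i), and shows that $\mathcal H_P:\mathcal C(G/H)\to C^\infty(L/H_L)$ is continuous.

*Pointwise bounds.* Because $\delta_P$ is a character, for each $u\in\mathcal U(\mathfrak l)$ there is a $u'\in\mathcal U(\mathfrak l)$, independent of $\phi$, with $u\mathcal H_P\phi=\mathcal H_P(u'\phi)$. For $u=1$ we take $u'=1$. By Lemma 1.3(i),
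$$|u\mathcal H_P\phi(\kappa a)|\lesssim\mu_{u',2s}(\phi)\,\mathcal H_P\Psi_s(a)\qquad(\kappa\in K_L,\ a\in A,\ s\ge0). \tag{2.5}$$

*Temperedness.* Let $\psi\in\mathcal C(L/H_L)$. From (1.1), (2.5) and (2.1) we get
$$\int_{L/H_L}|\mathcal H_P\phi(x)\,\psi(x)|\,dx\lesssim\mu_{1,20}(\phi)\,\mu^L_{1,5}(\psi)\int_A\langle a\rangle^{-3}\,da .$$
The last integral is finite since $\dim A=2$. As $\mu^L_{1,5}$ is bounded on bounded sets, $\mathcal H_P$ is continuous into the strong dual $\mathcal C'(L/H_L)$. Hence it is continuous into $C^\infty_{\rm temp}(L/H_L)$.

*Decay.* For $u\in\mathcal U(\mathrm{Lie}\,S)$ and $r\ge0$, the estimates (2.5) and (2.2) give
$$\mu^S_{u,r}\big(\mathcal H_P\phi|_S\big)\lesssim\mu_{u',16r+20}(\phi).$$
This proves (a) and (b). ∎

## 3. Remarks on the complex and quaternionic spaces

**Remark 3.1.** For $\mathbb F=\mathbb C$, the bound on $\mathcal H_{P_0}\phi$ in (2.1) grows polynomially, as does the one in [7]. In fact $\mathcal H_{P_0}\phi$ is bounded.

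To see this, return to the proof of Lemma 2.4. Applying $X$ to a unit vector $(\xi,0)$ with $y^\dagger\xi=0$ shows that $\|X\|\ge|b_2|$. We may therefore use $b_2$ in place of the entry $c$, and with $s=2$ the same two integrations give
$$\mathcal H_Q\Psi_6(l)\lesssim|c|^{1/2}\,h\big(\|B^{-1}\|\big),\qquad h(t):=|t|^{-1}\big(2+\big|\log|t|\big|\big)^{-2}.$$
The function $h$ decreases in $|t|$ and is integrable over $\mathbb R$. For $l=\nu_za$, the $(2,2)$ entry of $B^{-1}$ is $\epsilon_2a_2^{-2}+\epsilon_1a_1^{-2}|z|^2$. So (2.4) gives
$$\mathcal H_{P_0}\Psi_6(a)\lesssim p^{-1}a_3a_1^2\int_{\mathbb R}h(t)\,dt=\int_{\mathbb R}h(t)\,dt,$$
and the claim follows from (2.5).

**Remark 3.2.** For $\mathrm{SL}(3,\mathbb H)/\mathrm{Sp}(1,2)$ the cuspidal integrals can diverge [7, Section 4]. The step of our proof that fails there is Lemma 2.3. Indeed,
$$\int_{\mathbb H}f_r(\alpha+|z|^2)\,dz=\pi^2\int_0^\infty f_r(\alpha+t)\,t\,dt,$$
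which grows at least linearly in $|\alpha|$ as $\alpha\to-\infty$.

## References

[1] N. B. Andersen and M. Flensted-Jensen, *Cuspidal discrete series for projective hyperbolic spaces*, Contemp. Math. 598 (2013); arXiv:1209.3124.

[2] N. B. Andersen, M. Flensted-Jensen and H. Schlichtkrull, *Cuspidal discrete series for semisimple symmetric spaces*, J. Funct. Anal. 263 (2012); arXiv:1111.4031.

[3] E. P. van den Ban, *The principal series for a reductive symmetric space. II. Eisenstein integrals*, J. Funct. Anal. 109 (1992), 331–441.

[4] E. P. van den Ban and J. J. Kuit, *Cusp forms for reductive symmetric spaces of split rank one*, Represent. Theory 21 (2017); arXiv:1511.05793.

[5] E. P. van den Ban, J. J. Kuit and H. Schlichtkrull, *The notion of cusp forms for a class of reductive symmetric spaces of split rank one*, arXiv:1406.1634.

[6] M. Flensted-Jensen, *Discrete series for semisimple symmetric spaces*, Ann. of Math. 111 (1980), 253–311.

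[7] M. Flensted-Jensen and J. J. Kuit, *Cuspidal integrals and subseries for $\mathrm{SL}(3)/K_\epsilon$*, arXiv:1802.00907. Published as *Cuspidal integrals for $\mathrm{SL}(3)/K_\epsilon$*, Indag. Math. (2018), doi:10.1016/j.indag.2018.05.005. Our numbering refers to the arXiv version.

[8] B. Krötz, *Radon transform on real symmetric varieties: kernel and cokernel*, arXiv:0705.1827.

[9] T. Oshima and J. Sekiguchi, *Eigenspaces of invariant differential operators on an affine symmetric space*, Invent. Math. 57 (1980), 1–81.
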